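\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ass}[Thm]{Assumption}
\newtheorem{Cons}[Thm]{Construction}

\def\cit{{\mathbb C}}
\def\qit{{\mathbb Q}}
\def\rit{{\mathbb R}}
\def\zit{{\mathbb Z}}
\def\pit{{\mathbb P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title{An elementary proof that the integral Hodge conjecture fails for some varieties with trivial Chow group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Diaz: in every dimension $\geq 4$, some smooth projective variety with Chow groups of finite rank carries a non-algebraic torsion class of degree $4$. The examples are explicit and defined over $\qit$. The obstruction is the parity of a $3$-adic valuation of a norm.
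\end{abstract}

\section{Introduction}
This note concerns the integral Hodge conjecture for a smooth projective variety $X$ over $\cit$, which predicts that every Hodge class in $H^{2n}(X,\zit(n))$ is algebraic. Torsion classes are Hodge classes, and Atiyah and Hirzebruch \cite{AH} disproved the conjecture by finding non-algebraic ones. Counterexamples with many further properties are now available (see, for instance, \cite{CTV}, \cite{T}, \cite{BO}, \cite{CT}), including threefolds with $CH_0(X)\cong\zit$ \cite{OS}.

Diaz \cite{D} calls $X$ \emph{Chow-trivial} if $CH^*(X)_\qit$ has finite dimension over $\qit$. He proved that even this condition does not imply the conjecture, with examples defined over number fields. We give a new proof of his theorem, in the following form.

\begin{Thm}\label{main}
For every $d\geq 4$ there is a Chow-trivial smooth projective complex variety $V$ of dimension $d$, defined over $\qit$, such that $H^4(V,\zit(2))$ contains a $2$-torsion class which is not algebraic.
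\end{Thm}

As in \cite{D}, we take $V=S\times T\times\pit^{d-4}$, where $S$ and $T$ are Enriques surfaces, and the class is the Bockstein of a product class. If it were algebraic, the function whose square root defines the K3 cover of $S$ would be, up to squares, a product of norms of functions defining the K3 cover of $T$. We choose $T$ so that these norms have even valuation, and $S$ so that the first function has odd valuation. Both choices are checked by evaluating a quadratic polynomial at six integers.

The proof in \cite{D} follows the method of \cite{CT}. It passes to unramified cohomology by the theorem of Colliot-Th\'el\`ene and Voisin \cite{CTV}, which rests on the Bloch--Kato conjecture. It then applies Gabber's specialization argument \cite{G}, using a N\'eron model and an integral lift of a Brauer class. Huryn and Newman \cite{HN} have found many more pairs $(S,T)$, again by way of \cite{CTV} and \cite{G}. (A result on self-products $S\times S$ appears in \cite[\S7.3]{SY}, but see the counterexamples in \cite{HN}.) None of these tools is needed here.

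The closest argument to ours is that of Benoist and Ottem \cite{BO} for the product of an Enriques surface with a curve. The idea of testing algebraicity by the action of correspondences on the class of the K3 cover is theirs \cite[Proposition 1.1]{BO}. They degenerate the curve, extend the cycle over the family by means of Hilbert schemes, and compare double covers on a resolution of the total space. They also point out that one may degenerate to characteristic $p$, an idea of Hassett and Tschinkel (see \cite{T}). Our parity obstruction is a valuation-theoretic form of theirs. The simplification is that it is read off in the function field of $S$: there is no auxiliary elliptic curve, no model is constructed, and no cycle is spread out or specialized.

Throughout, cohomology is singular cohomology and Tate twists are omitted.

\section{Chow-trivial varieties}
The following fact is well known, and we recall the argument.

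\begin{Lem}\label{chow}
If $S$ and $T$ are Enriques surfaces, then $S\times T\times\pit^n$ is Chow-trivial.
\end{Lem}
\begin{proof}
Suppose that the diagonal of $X$ is a finite sum $\sum a_i\times b_i$ in $CH^*(X\times X)_\qit$. Then every $z\in CH^*(X)_\qit$ equals $\sum\deg(z\cdot a_i)\,b_i$, so $X$ is Chow-trivial. This property of the diagonal holds for $\pit^n$ and is preserved by products, so it suffices to check it for $S$.

We have $CH_0(S)\cong\zit$ by \cite{BKL}. By \cite[Proposition 1]{BS}, the diagonal is therefore rationally equivalent, with $\qit$-coefficients, to a multiple of $S\times\{\mathrm{pt}\}$ plus a cycle supported on $D\times S$ for some curve $D\subset S$. The latter cycle is a combination of push-forwards of divisors on $C\times S$, where $C$ runs through the normalized components of $D$. Finally, $\Pic(C\times S)=\Pic(C)\oplus\Pic(S)$ because $H^1(S,\mathcal O_S)=0$.
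\end{proof}

\section{Correspondences and norms}
\begin{Def}
For an Enriques surface $S$, let $\alpha_S\in H^1(S,\zit/2)$ be the class of its K3 cover. If $L$ is a field containing $\cit$ and $x\in S(L)$, the fiber of this cover over $x$ is $\Spec L[z]/(z^2-h)$ for some $h\in L^*$. We write $\alpha_S(x)$ for the class of $h$ in $L^*/L^{*2}$.
\end{Def}

\begin{Thm}\label{key}
Let $S$ and $T$ be Enriques surfaces, let $K=\cit(S)$, and let $\eta\in S(K)$ be the generic point. There is a class $\gamma\in H^4(S\times T,\zit)$ with $2\gamma=0$ and the following property. If $\gamma$ is algebraic, then there are finitely many finite extensions $L_i/K$ and points $x_i\in T(L_i)$ such that
\begin{equation}\label{norm}
\alpha_S(\eta)=\prod_i N_{L_i/K}\big(\alpha_T(x_i)\big)\quad\text{in }K^*/K^{*2}.
\end{equation}
\end{Thm}
\begin{proof}
Denote reduction modulo $2$ by a bar and the integral Bockstein by $\delta$, so that $\overline{\delta(\cdot)}=\Sq^1$. Let $\tau$ generate $H^3(T,\zit)\cong H_1(T,\zit)\cong\zit/2$. Since $\alpha_T$ is nonzero on $H_1(T,\zit)$, we have $\int_T\bar\tau\cup\alpha_T=1$. Since $2\tau=0$, we have $\tau=\delta(\beta)$ for some $\beta\in H^2(T,\zit/2)$. Set
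\[ \gamma=\delta(\alpha_S\times\beta). \]
Then $2\gamma=0$ and $\bar\gamma=\Sq^1\alpha_S\times\beta+\alpha_S\times\bar\tau$. As $\beta\cup\alpha_T$ has degree $3$, its integral over $T$ is zero, and so
\begin{equation}\label{action}
\pr_{S*}(\bar\gamma\cup\pr_T^*\alpha_T)=\alpha_S.
\end{equation}

Suppose that $\gamma$ is algebraic. Then $\bar\gamma=\sum[Z_i]$ for some irreducible surfaces $Z_i\subset S\times T$. Choose a dense Zariski open set $U\subset S$ over which each $Z_i^\circ=Z_i\cap(U\times T)$ is finite \'etale or empty, and discard the empty ones. Let $f_i:Z_i^\circ\to U$ and $g_i:Z_i^\circ\to T$ be the projections. By (\ref{action}) and the projection formula,
\begin{equation}\label{transfer}
\alpha_S|_U=\sum_i f_{i*}\,g_i^*\alpha_T,
\end{equation}
where $f_{i*}$ is the transfer of the covering map $f_i$.

Put $L_i=\cit(Z_i)$, and let $x_i\in T(L_i)$ be the point given by $g_i$. Let $h\in K^*$ and $h_i\in L_i^*$ represent $\alpha_S(\eta)$ and $\alpha_T(x_i)$. For an invertible function $u$ on a variety, write $(u)$ for the class in $H^1(-,\zit/2)$ of the double cover $z^2=u$. Its value on a loop is the winding number of $u$ modulo $2$. After shrinking $U$, we may assume that $h$ and $h_i$ are invertible on $U$ and $Z_i^\circ$, that $\alpha_S|_U=(h)$, and that $g_i^*\alpha_T=(h_i)$.

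The winding number of $N_{L_i/K}h_i$ along a loop in $U$ is the total winding number of $h_i$ along its preimage. Hence $f_{i*}(h_i)=(N_{L_i/K}h_i)$. Now (\ref{transfer}) says that the double cover of $U$ defined by $h^{-1}\prod_i N_{L_i/K}h_i$ is disconnected. It is therefore reducible, so this function is a square in $K$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}
Fix a valuation $v$ on $\cit$ with $v(3)=1$ and $v(\cit^*)=\qit$, for instance by choosing a field isomorphism $\cit\cong\overline{\qit}_3$. By a \emph{valued field} we mean a field $L\supset\cit$ with a valuation $w:L^*\to\rit$ extending $v$. The class of $h$ in $L^*/L^{*2}$ is \emph{even} if $w(h)\in 2w(L^*)$, and \emph{odd} otherwise. Thus a class is even exactly when it has a representative of valuation $0$. In the next section we write down surfaces satisfying the following conditions.

\begin{Ass}\label{ass}
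$S$ and $T$ are Enriques surfaces defined over $\qit$, and:
\begin{enumerate}[label=(\alph*)]
\item\label{even} $\alpha_T(x)$ is even for every valued field $L$ and every $x\in T(L)$;
\item\label{odd} $K=\cit(S)$ embeds over $\cit$ in a complete valued field $\Omega$ in which $\alpha_S(\eta)$ is odd.
\end{enumerate}
\end{Ass}

We claim that the class $\gamma$ of Theorem \ref{key} is then not algebraic. By (\ref{norm}) and \ref{odd}, it suffices to show that $N_{L/K}(\alpha_T(x))$ is even in $\Omega$ for every finite extension $L/K$ and every $x\in T(L)$.

Let $h\in L^*$ represent $\alpha_T(x)$, and write $L\otimes_K\Omega=\prod_j\Omega_j$ as a product of finite field extensions of $\Omega$. Let $N_j$ be the norm from $\Omega_j$ to $\Omega$, so that $N_{L/K}h=\prod_jN_jh$. As $\Omega$ is complete, the formula $w(y)=w(N_jy)/[\Omega_j:\Omega]$ extends its valuation to $\Omega_j$ \cite[II.4.8]{N}. Applying \ref{even} to $\Omega_j$, we can write $h=u_jy_j^2$ in $\Omega_j$ with $w(u_j)=0$. Then $w(N_ju_j)=0$, and so
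\[ w(N_{L/K}h)=2\sum_j w(N_jy_j)\in 2w(\Omega^*). \]
This proves the claim.

Now let $V=S\times T\times\pit^{d-4}$. It is defined over $\qit$, and it is Chow-trivial by Lemma \ref{chow}. The pull-back of $\gamma$ to $V$ is $2$-torsion. It is not algebraic, because its restriction to $S\times T\times\{\mathrm{pt}\}$ is $\gamma$. \qed

\section{An explicit example}
We use a diagonal case of the classical construction of Enriques surfaces from three quadrics in $\pit^5$ \cite[Chapter VIII]{B}.

\begin{Cons}
Let $A$ and $B$ be disjoint sets of three integers each. Give $\pit^5$ coordinates $u_j$, $j\in A\cup B$. Let $Y\subset\pit^5$ be defined by the condition that
\[ u_j^2=P(j)\ \text{ for all } j\in A\cup B,\quad\text{for some polynomial $P$ of degree}\leq 2. \]
That is, $Y$ is cut out by the $3$-dimensional space of quadrics $\sum c_ju_j^2$ such that $\sum c_jP(j)=0$ for all $P$ of degree $\leq2$. Let $\iota$ be the involution changing the signs of the $u_a$, $a\in A$, and set $S_{A,B}=Y/\iota$. All of this is defined over $\qit$. The polynomial $P$ is nonzero and is determined by the $u_j^2$, so $u\mapsto[P]$ defines a finite surjective morphism $S_{A,B}\to\pit^2$.
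\end{Cons}

\begin{Lem}\label{enriques}
$S_{A,B}$ is an Enriques surface with K3 cover $Y$. If $x\in S_{A,B}(L)$ maps to $[P]\in\pit^2(L)$, then
\begin{equation}\label{alpha}
\alpha_{S_{A,B}}(x)=P(a)/P(b)\quad\text{for any $a\in A$, $b\in B$ with $P(a)P(b)\neq0$}.
\end{equation}
\end{Lem}
\begin{proof}
Since $P$ has at most two roots, at most two coordinates vanish at a point of $Y$. A fixed point of $\iota$ in $\pit^5$ has three vanishing coordinates, so $\iota$ acts freely on $Y$. The values of $P$ at three points can be prescribed freely, so each nonzero quadric $\sum c_ju_j^2$ as above has at least four nonzero coefficients. Its gradient $(2c_ju_j)_j$ therefore vanishes nowhere on $Y$. Thus $Y$ is a smooth complete intersection of three quadrics, hence a K3 surface, and $Y/\iota$ is an Enriques surface.

Where $u_au_b\neq0$, the function $u_a/u_b$ is invertible, is negated by $\iota$, and has square $P(a)/P(b)$. This gives (\ref{alpha}).
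\end{proof}

\begin{Lem}\label{T}
$T=S_{\{0,1,2\},\{3,4,5\}}$ satisfies Assumption \ref{ass}\ref{even}.
\end{Lem}
\begin{proof}
Let $L$ be a valued field, and let $x\in T(L)$ map to $[P]$. Scale $P$ so that the least valuation of its coefficients is $0$. Its reduction is a nonzero polynomial of degree $\leq2$ over the residue field, which has characteristic $3$. Each of the two triples reduces to three distinct elements of that field. So there are $a\in\{0,1,2\}$ and $b\in\{3,4,5\}$ with $w(P(a))=w(P(b))=0$, and $\alpha_T(x)$ is even by (\ref{alpha}).
\end{proof}

\begin{Lem}\label{S}
$S=S_{\{0,3,6\},\{1,2,4\}}$ satisfies Assumption \ref{ass}\ref{odd}.
\end{Lem}
\begin{proof}
Write $\cit(\pit^2)=\cit(s,t)$, the generic polynomial being $P(X)=s+X+tX^2$. Fix an irrational number $\epsilon$ with $0<\epsilon<1$. Let $\Omega$ be the completion of $\cit(s,t)$ for the Gauss valuation
\[ w\Big(\sum c_{mn}s^mt^n\Big)=\min_{m,n}\big(v(c_{mn})+(m+n)\epsilon\big). \]
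Then $w(\Omega^*)=\qit\oplus\zit\epsilon$ and $w(s)=\epsilon$, so $s$ is odd. For $a\in\{0,3,6\}$ and $b\in\{1,2,4\}$ we have
\[ w(P(a)-s)\geq1>w(s),\qquad w(P(b)-b)\geq\epsilon>0=w(b). \]
The residue characteristic is not $2$, so by Hensel's lemma $P(a)/s$ and $P(b)/b$ are squares in $\Omega$. As $b$ is a square in $\cit$, so is $P(b)$ in $\Omega$.

The field $K=\cit(Y)^\iota$ is generated over $\cit(s,t)$ by the ratios $u_j/u_k$ with $j$ and $k$ in the same triple. Indeed, these ratios are invariant, and adjoining the single further square root $u_0/u_1$ gives $\cit(Y)$. Thus $K$ is the splitting field of the polynomials $z^2-P(j)/P(k)$ for such $j,k$. These all split in $\Omega$, so the inclusion $\cit(s,t)\subset\Omega$ extends to $K$. By (\ref{alpha}), $\alpha_S(\eta)=P(0)/P(1)$. In $\Omega$ this is $s$ times a square, which is odd.
\end{proof}

\noindent This completes the proof of Theorem \ref{main}.

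\section{A remark on the proof of Theorem \ref{main}}
It is essential that $v$ be nontrivial on the constants. For a valuation trivial on $\cit$, distinct integers have distinct residues, and the proof of Lemma \ref{T} shows that $\alpha_S(x)$ is always even as well.

The prime $3$ and the surface $T$, on the other hand, were chosen only for convenience. Section \ref{proof} applies to a valuation $v$ with $v(p)=1$ for any odd prime $p$, and the proof of Lemma \ref{S} then gives condition \ref{odd} for $S_p=S_{\{0,p,2p\},\{1,2,4\}}$. Condition \ref{even} is an instance of the classical Chevalley--Weil principle, and holds for any Enriques surface $T$ defined over a number field $k$ and almost all $p$. Indeed, the K3 cover extends to an \'etale double cover of a projective model of $T$ over $\mathcal O_k[1/2N]$ for some $N$. If $p\nmid 2N$, a point of $T(L)$ extends to the valuation ring of $L$, and an \'etale double cover of that ring is given by the square root of a unit. So for every such $T$, the fourfold $S_p\times T$ carries a non-algebraic $2$-torsion class of degree $4$ for all but finitely many $p$.

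\end{document}
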